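\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\newcommand{\rad}[1]{\langle #1\rangle}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Ideals with Linear Quotients and Their Arithmetical Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a polynomial ring over an infinite field of positive characteristic. We show that if $I$ is an ideal and $m$ is a monomial such that $I:m$ is generated by $e$ variables, then $\ara(I+(m))\le\max\{\ara I,e+1\}$. This is the bound that the mapping cone gives for projective dimension. We deduce that the arithmetical rank of every squarefree monomial ideal with linear quotients equals the projective dimension of its quotient ring. We also bound the arithmetical rank by collapsibility, determine it to within one for every shellable complex, and apply the results to path ideals.
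\end{abstract}

\maketitle


\section{Introduction}\label{sec.intro}

Free resolutions of monomial ideals are often built one generator at a time. Let $I$ be an ideal in $S=k[x_1,\dots,x_n]$ and let $m$ be a monomial. The mapping cone applied to
\[0\longrightarrow S/(I:m)\stackrel{m}{\longrightarrow} S/I\longrightarrow S/(I+(m))\longrightarrow 0\]
resolves the last term, and so
\begin{equation}\label{eq.cone}
\pd(S/(I+(m)))\le\max\{\pd(S/I),\ \pd(S/(I:m))+1\}.
\end{equation}
Bouchat, H\`a and O'Keefe \cite{BHO} showed that this procedure gives minimal resolutions for the path ideals of rooted trees. Herzog and Takayama \cite{HT} studied it for the following large class of ideals.

\begin{definition}
A monomial ideal has \emph{linear quotients} if its minimal generators can be ordered $m_1,\dots,m_h$ so that each ideal $(m_1,\dots,m_{j-1}):m_j$ is generated by variables.
\end{definition}

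In this paper we show that the same procedure controls the number of equations that define the zero set of an ideal. The \emph{arithmetical rank} $\ara I$ is the least number of elements generating an ideal with the same radical as $I$. Lyubeznik \cite{Ly} proved that
\begin{equation}\label{eq.lyu}
\pd(S/I)\le\ara I
\end{equation}
for every squarefree monomial ideal $I$, and Yan \cite{Yan} showed that the inequality can be strict. The basic problem is to decide when equality holds. For path ideals it was taken up by He and Van Tuyl \cite{HVT}, who treated some path graphs. Equality is known for edge ideals of forests \cite{KT}, for Cohen--Macaulay ideals of height two \cite{K2}, for ideals with at most five generators \cite{KRT}, and for polygons in positive characteristic \cite{BT2}. General upper bounds come from the lemma of Schmitt and Vogel \cite{SV} and from Lyubeznik resolutions \cite{K1}, which are seldom minimal.

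The work closest to ours is that of Barile and Terai \cite{BT1}. They bound the change in arithmetical rank when a cone over one face is attached to a simplicial complex. From this they recover the theorem of Morales \cite{Mo} that equality holds in \eqref{eq.lyu} for ideals with a $2$-linear resolution. By \cite{HHZ}, these are the quadratic ideals with linear quotients. Our goal is to treat linear quotients in all degrees.

\emph{Throughout, $k$ is an infinite field of characteristic $p>0$.} Our main result, Theorem~\ref{thm.main}, says that if $I:m$ is generated by $e$ variables, then
\[\ara(I+(m))\le\max\{\ara I,\ e+1\},\qquad \ara I\le\max\{\ara(I+(m)),\ e+1,\ 3\}.\]
The first inequality is \eqref{eq.cone} with $\ara$ in place of $\pd$. The difficulty is that nothing is known about the given equations of $I$. They may be very degenerate along the component that $m$ cuts away, and the dimension of that component may be much larger than the number of equations, so general position alone does not suffice.

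The paper is organized as follows. Section~\ref{sec.rows} introduces an equivalence relation on systems of equations, generated by elementary operations and by the Frobenius map applied to a single equation. Section~\ref{sec.homotopy} proves that the members of a polynomial family of at least four equations with constant zero set are equivalent (Theorem~\ref{thm.homotopy}). Section~\ref{sec.removal} uses this to prove the two inequalities. In Section~\ref{sec.quotients} we show that $\ara I=\pd(S/I)$ for every squarefree monomial ideal with linear quotients (Theorem~\ref{thm.lq}), that the Alexander dual of a $d$-collapsible complex is defined by $d+1$ equations (Theorem~\ref{thm.collapse}), and that $\ara I_\Delta\le\pd(S/I_\Delta)+1$ for every shellable complex $\Delta$ (Theorem~\ref{thm.shell}). None of these results restricts the height, the degrees or the number of variables. Section~\ref{sec.path} illustrates the method on path ideals. Our proofs do not apply in characteristic zero, and the equations we obtain need not be homogeneous.


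\section{Rows over Perfect Rings}\label{sec.rows}

All rings are reduced $k$-algebras, and $P$ always denotes a power of $p$.

\vspace{0.2cm}
\noindent{\bf Equivalence of Rows.} Write $R_\infty=\bigcup_P R^{1/P}$ for the perfect closure of $R$. Homomorphisms extend uniquely to perfect closures, and we identify $\Spec R_\infty$ with $\Spec R$. An element \emph{vanishes} on a subset of $\Spec R$ if it lies in each prime of that subset. For $u\in R$, let $D(u)$ be the complement of $V(u)$, and let $\rad u$ be the radical of $uR_\infty$. Thus $b\in\rad u$ if and only if $b^P\in uR$ for large $P$.

\begin{definition}
A \emph{row} of length $r$ over $R$ is a tuple $q=(q_1,\dots,q_r)$ of elements of $R_\infty$. Its zero set in $\Spec R$ is denoted by $V(q)$. Two rows are \emph{equivalent}, written $q\sim q'$, if they are joined by a finite sequence of the following moves:
\begin{enumerate}
\item[(E)] replace $q_i$ by $q_i+aq_j$, where $j\ne i$ and $a\in R_\infty$;
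\item[(F)] replace one entry $q_i$ by $q_i^p$ or by $q_i^{1/p}$.
\end{enumerate}
\end{definition}

Equivalent rows have the same zero set. Raising all entries to a large power $P$ turns any row into an equivalent row with entries in $R$. Also, $\gamma q\sim q$ for $\gamma\in\SL_r(k)$. Homomorphisms preserve equivalence, and a sequence of moves over a quotient of $R$ can be lifted to $R$.

\begin{lemma}\label{lem.radical}
If $b\in R_\infty$ vanishes on $V(q_j\mid j\ne i)$, then replacing $q_i$ by $q_i+b$ gives an equivalent row.
\end{lemma}

\begin{proof}
For some $P$ we have $b^P=\sum_{j\ne i}a_jq_j$, so $b=\sum_{j\ne i}a_j^{1/P}q_j^{1/P}$. Take $P$th roots of the entries other than $q_i$, add $b$ by moves (E), and restore those entries.
\end{proof}

\noindent{\bf Rows that Define a Hypersurface.} The next lemma combines Whitehead's factorization of a diagonal matrix with the Frobenius map. It will allow us to clear denominators.

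\begin{lemma}\label{lem.scale}
Let $R$ be a domain and let $0\ne u\in R$. If $q_1,q_2\in\rad u$, then $q\sim(u^{p-1}q_1,q_2,\dots,q_r)$.
\end{lemma}

\begin{proof}
We display only the first two entries. Let $\lambda=u^\mu$ with $0<\mu\in\mathbb Z[1/p]$, and suppose that $a$ and $\lambda^{-1}b$ lie in $\rad u$. Then
\begin{equation}\label{eq.whitehead}
(a,b)\sim(a,b+\lambda a)\sim(-\lambda^{-1}b,b+\lambda a)\sim(-\lambda^{-1}b,\lambda a)\sim(\lambda a,\lambda^{-1}b).
\end{equation}
The second step is Lemma~\ref{lem.radical}, since $a+\lambda^{-1}b$ vanishes both on $V(u)$ and on $V(b+\lambda a)\cap D(u)$. The other steps consist of moves (E).

Choose $\epsilon=1/P$ with $u^{-\epsilon}q_2\in\rad u$. Using \eqref{eq.whitehead} twice, the second time with the entries interchanged, we get
\[(q_1,q_2)\sim(q_1,q_2^p)\sim(u^{p\epsilon}q_1,u^{-p\epsilon}q_2^p)\sim(u^{p\epsilon}q_1,u^{-\epsilon}q_2)\sim(u^{(p-1)\epsilon}q_1,q_2).\]
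Repeat this $P$ times.
\end{proof}

We need the following consequence of theorems of Swan \cite{Sw} and Suslin \cite{Su}. Let $A$ be a polynomial ring over $k$ with some of its variables inverted, and let $r\ge3$. Then any two tuples in $A^r$ that generate the unit ideal are joined by elementary operations with coefficients in $A$. Indeed, finitely generated projective $A$-modules are free, and $\SL_r(A)$ is generated by elementary matrices.

\begin{corollary}\label{cor.small}
Let $B$ be a polynomial ring over $k$, and let $m\ne1$ be a monomial. Every row $q$ over $B$ of length $r\ge3$ with $V(q)=V(m)$ is equivalent to $(m,0,\dots,0)$.
\end{corollary}

\begin{proof}
We may assume that $q\in B^r$. Join $q$ to $(m,0,\dots,0)$ by elementary operations over $B[1/m]$. Multiply every tuple in this sequence by $m^M$, where $M$ is a multiple of $p-1$ so large that all entries then lie in $mB$. Each step now changes one entry by an element that vanishes on $V(m)$ and on the common zeros of the other entries in $D(m)$. By Lemma~\ref{lem.radical}, $m^Mq\sim m^M(m,0,\dots,0)$. Lemma~\ref{lem.scale} removes the factor $m^M$ from both sides.
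\end{proof}


\section{Homotopy Invariance}\label{sec.homotopy}

In this section we consider a row that depends on a parameter $z$, while its zero set does not. We follow the pattern of Suslin's proof of Serre's conjecture by resultants (cf.\ \cite{Lam}), in which a partition of unity moves $z$ to $0$ in several steps. Here the partition of unity has poles along the zero set. Taking $P$th roots makes the poles so small that they do no harm.

\begin{theorem}\label{thm.homotopy}
Let $C$ be a Noetherian ring, and let $q=q(z)$ be a row of length $r\ge4$ over $C[z]$. Suppose that $V(q)$ is the preimage of a closed subset $X$ of $\Spec C$. Then $q(z)\sim q(0)$.
\end{theorem}

\begin{proof}
By Noetherian induction, we may assume the theorem for every proper reduced quotient of $C$. Since $q\sim q'$ implies $q(0)\sim q'(0)$, we may replace $q$ by any equivalent row. Thus we may assume that $q\in C[z]^r$ and that $q_1\ne0$. Let $u$ be the leading coefficient of $q_1$. All coefficients of $q_1$ vanish on $X$, so $q$ has no zeros in $D(u)$.

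\noindent{\bf Step 1:} \emph{We make $q$ constant modulo $u$.} Call $g\in C[z]_\infty$ \emph{monic} if some $g^P$ lies in $C[z]$ and its image in $C[1/u][z]$ has a unit as leading coefficient. If $g$ is monic and $a,b$ are arbitrary, then $b+(a+uz^D)g$ is monic for all large $D$. Adding $uz^Dq_1$ to the other entries, we make all entries monic.

By the induction hypothesis, a sequence of moves turns the image of $q$ modulo $\rad u$ into a row independent of $z$. Lift these moves, choosing the coefficient of each move (E) in the form $a+uz^D$ with $D$ large. All entries remain monic, and at the end $q-q(0)$ has entries in $\rad u$. Next add $uz^Dq_2$ to $q_1$ for a large $D$, and raise all entries to a large power $P$. We now have
\begin{equation}\label{eq.const}
q=q(0)+u\sum_{j=1}^{d}w_jz^j,\qquad q(0),w_1,\dots,w_d\in C^r.
\end{equation}
Moreover, $q_1$ is monic, and over $C[1/u]$ its degree exceeds the degrees of the other entries.

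\noindent{\bf Step 2:} \emph{We construct a partition of unity.} Let $\fp$ be a prime of $C[1/u]$, with residue field $\kappa$. We claim that there is $\gamma\in\SL_r(k)$ such that, for $g=\gamma q$, the entries $g_1$ and $g_3$ are monic and each of the pairs $g_1,g_2$ and $g_3,g_4$ is coprime in $\kappa[z]$.

Take for the first and third rows of $\gamma$ two independent vectors with nonzero first coordinate. Then $g_1$ and $g_3$ are monic, so they have finitely many roots $\alpha$ in $\overline\kappa$, and $q(\alpha)\ne0$ at each of them. The second and fourth rows need only avoid finitely many proper subspaces of $k^r$. This is possible because $k$ is infinite. Completing the four rows to a basis and rescaling one of them proves the claim.

The determinant of multiplication by $g_2$ on the free $C[1/u]$-module $C[1/u][z]/(g_1)$ lies in $(g_1,g_2)$ but not in $\fp$. The same holds for $g_3,g_4$. Hence $(g_1,g_2)\cap(g_3,g_4)$ contains an element of $C[1/u]\setminus\fp$. Letting $\fp$ vary, we obtain $\rho_1,\dots,\rho_l\in C[1/u]$ and $\gamma_1,\dots,\gamma_l\in\SL_r(k)$ such that $\rho_1+\dots+\rho_l=1$ and
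\begin{equation}\label{eq.pairs}
\rho_i\in\big((\gamma_iq)_1,(\gamma_iq)_2\big)\cap\big((\gamma_iq)_3,(\gamma_iq)_4\big)\quad\text{in }C[1/u][z].
\end{equation}

\noindent{\bf Step 3:} \emph{We pass from $q(0)$ to $q$.} Write $\rho_1+\dots+\rho_i=c_i/u^N$, with $c_i\in C$, $c_0=0$ and $c_l=u^N$. Choose $P>Nd$, and put
\[\lambda_i=(\rho_1+\dots+\rho_i)^{1/P},\qquad q^{(i)}=q(0)+\sum_{j=1}^du^{1-jN/P}c_i^{j/P}w_jz^j.\]
Each $q^{(i)}$ is a row over $C[z]$. It is congruent to $q(0)$ modulo $\rad u$, and by \eqref{eq.const} it equals $q(\lambda_iz)$ after inverting $u$. Since $q^{(0)}=q(0)$ and $q^{(l)}=q$, it suffices to show that $g=\gamma_iq^{(i-1)}$ and $g'=\gamma_iq^{(i)}$ are equivalent.

Every entry of $g'-g$ vanishes on $V(u)$. It also vanishes at each point of $D(u)$ where $\rho_i$ does, because $\lambda_i-\lambda_{i-1}=\rho_i^{1/P}$. Substituting $\lambda_{i-1}z$ and $\lambda_iz$ for $z$ in \eqref{eq.pairs}, we conclude that $g'-g$ vanishes on $V(g_1,g_2)$ and on $V(g_3',g_4')$. Lemma~\ref{lem.radical} now gives
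\[g\sim(g_1,g_2,g_3',\dots,g_r')\sim g'.\qedhere\]
\end{proof}


\section{Adjoining a Monomial}\label{sec.removal}

To pass from $I$ to $I+(m)$, we must perturb the equations of $I$ so that their zeros in $D(m)$ disappear and their zeros in $V(m)$ stay the same. This leads to the following notion.

\begin{definition}
A row $q$ over $A$ is \emph{removable} if there is a row $H(s)$ over $A[s]$ with $H(0)=q$ and $V(H)\subseteq V(s)$.
\end{definition}

\begin{example}
A row with a zero entry is removable, since we can replace that entry by $s$. The row $(xy,y^2)$ over $k[x,y]$ is also removable, with $H=(xy+s,y^2)$. The choice of perturbation matters, since $(xy,y^2+s)$ has zeros for every value of $s$.
\end{example}

Removability is unaffected by equivalence, by multiplying an entry by a unit, and by automorphisms of $A_\infty$, because each of these operations can be applied to $H$. It is also preserved by homomorphisms. We shall prove that every row of length $r>e$ defining a coordinate subspace of codimension $e$ is removable.

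\vspace{0.2cm}
\noindent{\bf General Position and Degeneration.} By a \emph{Laurent ring} we mean a polynomial ring over $k$ in which some variables, possibly none, have been inverted. The remaining variables are called \emph{ordinary}.

\begin{lemma}\label{lem.general}
Let $R=B[y_1,\dots,y_j,u]$, where $B$ is a Laurent ring. Let $q$ be a row of length $r\ge j+2$ over $R[1/u]$ such that $q_i\in y_i+\rad u\subseteq R_\infty$ for $i\le j$. Suppose that $V(q)$ contains no prime of height at most $j$. Then, after adding to $q_r$ a suitable $k$-linear combination of $q_{j+1},\dots,q_{r-1}$, there is an element $f\in R_\infty$ that vanishes on
\[Y=V(q_1,\dots,q_j,q_r)\subseteq D(u)\]
and is congruent modulo $\rad u$ to a nonzero element $\rho$ of $B$.
\end{lemma}

\begin{proof}
The minimal primes of $(q_1,\dots,q_j)$ in $D(u)$ have height at most $j$, so none of them contains all of $q_{j+1},\dots,q_r$. As $k$ is infinite, we can arrange that none of them contains $q_r$.

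Let $\fp=(y_1,\dots,y_j,u)$, and suppose that $\fp$ lies in the closure of $Y$ in $\Spec R$. Then there are primes $\fq'\subseteq\fq\subsetneq\fp$ with $\fq\in Y$ and $\fq'$ minimal over $(q_1,\dots,q_j)$. Since $V(q_1,\dots,q_j,u)=V(\fp)$, the prime $\fp$ is minimal over $\fq'+(u)$. The principal ideal theorem gives $\fq=\fq'$, contrary to the choice of $q_r$.

Hence some $f_0\in R\setminus\fp$ vanishes on $Y$. Write $f_0=\rho+ua_0+\sum_{i=1}^jy_ia_i$ with $0\ne\rho\in B$ and $a_i\in R$, and take $f=f_0-\sum_{i=1}^jq_ia_i$.
\end{proof}

\begin{remark}\label{rmk.poles}
We shall use substitutions with very small poles. Let $u$ be an ordinary variable of a Laurent ring $R$. For $0<\delta\in\mathbb Z[1/p]$, let $\varphi_\delta$ be a $k$-automorphism of $R[1/u]_\infty$ that fixes $u$. Suppose that it sends each variable, and the inverse of each inverted variable, into $u^{-c\delta}R_\infty$, where $c$ is a fixed integer. If $b\in\rad u$ and $N\in\mathbb Z$, then
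\[u^{N\delta}\varphi_\delta(b)\in\rad u\quad\text{for all sufficiently small }\delta.\]
Indeed, $b^P=ug$ for some $g\in R$, and $\varphi_\delta(g)\in u^{-c'\delta}R_\infty$ with $c'$ independent of $\delta$.
\end{remark}

\begin{lemma}\label{lem.extend}
Let $C$ be a Laurent ring, let $y_1,\dots,y_e$ be some of its ordinary variables, and let $A=C[u,u^{-1}]$. Let $q$ be a row of length $r>e$ over $A$ with $V(q)=V(y_1,\dots,y_e)$. Then there is a row $Q(u)$ of length $r$ over $C[u]$ such that
\[V(Q)=V(y_1,\dots,y_e),\qquad Q(0)=(y_1,\dots,y_e,0,\dots,0),\]
and such that $q$ is removable if $Q$ is.
\end{lemma}

\begin{proof}
Throughout the proof, $\rad u$ is taken in $C[u]_\infty$. We modify $q$ by equivalences, by multiplying entries by units, and by automorphisms of $A_\infty$ that preserve $V(y_1,\dots,y_e)$. Suppose that $0\le j<e$ and that $q_i\in y_i+\rad u$ for $i\le j$. We shall achieve the same for $i=j+1$. Write $y=y_{j+1}$, and take $f$ and $\rho$ from Lemma~\ref{lem.general}.

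Let $d$ be the total degree of $\rho$ in the ordinary variables. Substitute $v+c_vy$ for each ordinary variable $v$ of $C$ other than $y_1,\dots,y_{j+1}$, with general $c_v\in k$. The coefficient of $y^d$ in $\rho$ is then a nonzero Laurent polynomial in the inverted variables of $C$. Assign integer weights $\omega$ to these variables so that this coefficient has a unique term of largest weight. Give $y$ a very large weight, and give the other variables weight zero. Then $\rho$ has a unique term of largest weight $N$, and this term is $\eta y^d$ for a unit $\eta$ of $C$.

Let $\varphi$ be the automorphism of $A_\infty$ that fixes $u$ and sends each variable $v$ of $C$ to $u^{-\delta\omega(v)}v$. By Remark~\ref{rmk.poles}, for small $\delta$ we have
\[\varphi(q_i)\in y_i+\rad u\quad(i\le j),\qquad u^{N\delta}\varphi(f)\in\eta y^d+\rad u.\]
Choose $P\ge d$, and put $g=\big(\eta^{-1}y^{P-d}u^{N\delta}\varphi(f)\big)^{1/P}$. Then $g\in y+\rad u$, and $g$ vanishes on the common zeros of $\varphi(q_1),\dots,\varphi(q_j),\varphi(q_r)$ in $\Spec A$. Since $r\ne j+1$, Lemma~\ref{lem.radical} allows us to replace the entry $\varphi(q_{j+1})$ of $\varphi(q)$ by $u^M\varphi(q_{j+1})+g$. For large $M$ this lies in $y+\rad u$, as desired.

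After $e$ such steps, multiply the last $r-e$ entries by a large power of $u$. The result is a row $Q$ over $C[u]$ with the stated value at $u=0$. Its zero set agrees with $V(y_1,\dots,y_e)$ on both $V(u)$ and $D(u)$. If $Q$ is removable over $C[u]$, then it is removable over $A$, and hence so is $q$.
\end{proof}

\begin{theorem}\label{thm.removable}
Let $A$ be a Laurent ring, and let $y_1,\dots,y_e$ be some of its ordinary variables. Every row $q$ of length $r>e$ over $A$ with $V(q)=V(y_1,\dots,y_e)$ is removable.
\end{theorem}

\begin{proof}
If $e=0$ then $q=0$, so assume that $e\ge1$.

\noindent{\bf Case 1:} $r\ge4$. We may assume that $A$ has an inverted variable $u$, since we can adjoin one and afterwards set it equal to $1$. Let $Q$ be given by Lemma~\ref{lem.extend}. By Theorem~\ref{thm.homotopy}, $Q$ is equivalent to $Q(0)$, which has a zero entry. Thus $Q$ and $q$ are removable.

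\noindent{\bf Case 2:} $r\le3$. Applying Lemma~\ref{lem.extend} once for each inverted variable, we may assume that $A=k[z_1,\dots,z_b,y_1,\dots,y_e]$. Put $u=y_e$. We can arrange that
\begin{equation}\label{eq.boundary}
q\equiv(y_1,\dots,y_{e-1},0,\dots,0)\pmod{\rad u}.
\end{equation}
For $e=1$ this is automatic. For $e=2$ we have $r=3$, and we apply Corollary~\ref{cor.small} over $A/(u)$ and lift the moves.

The row $q$ has no zeros in $D(u)$. Apply Lemma~\ref{lem.general} with $j=e-1$. This preserves \eqref{eq.boundary}, and it yields $f\equiv\rho\pmod{\rad u}$ with $0\ne\rho\in k[z_1,\dots,z_b]$. Let $d=\deg\rho$, and choose $c\in k^b$ at which the degree $d$ part of $\rho$ takes a nonzero value $\eta$. Let $\varphi$ be the automorphism of $A[s][1/u]_\infty$ given by
\[z_i\longmapsto z_i+c_isu^{-\delta}\qquad(1\le i\le b).\]
By Remark~\ref{rmk.poles}, for small $\delta$ the tuple $\varphi(q)$ is a row over $A[s]$ that satisfies \eqref{eq.boundary}, and $g=u^{d\delta}\varphi(f)$ lies in $\eta s^d+\rad u$.

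Obtain $H$ from $\varphi(q)$ by adding $sg$ to the $e$th entry. Then $H(0)=q$. Modulo $\rad u$ the $e$th entry of $H$ is $\eta s^{d+1}$, so $V(H)\cap V(u)\subseteq V(s)$. At a zero of $H$ in $D(u)$, the elements $\varphi(q_1),\dots,\varphi(q_{e-1}),\varphi(q_r)$ would vanish. Then $g$ would vanish, and hence so would all of $\varphi(q)$. This is impossible, as $q$ has no zeros in $D(u)$. Therefore $V(H)\subseteq V(s)$.
\end{proof}

\noindent{\bf The Main Inequalities.} We can now compare the arithmetical ranks of $I$ and $I+(m)$. The determinant used in the proof of part (2) is due to Barile and Terai \cite[proof of Theorem 1]{BT1}.

\begin{theorem}\label{thm.main}
Let $I$ be an ideal of $S$, and let $m$ be a monomial. Suppose that $I:m=(y_1,\dots,y_e)$, where $e\ge0$ and the $y_i$ are variables that do not divide $m$. Then
\begin{enumerate}
\item $\ara(I+(m))\le\max\{\ara I,\ e+1\}$;
\item $\ara I\le\max\{\ara(I+(m)),\ e+1,\ 3\}$.
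\end{enumerate}
\end{theorem}

\begin{proof}
Both parts are clear for $m=1$, so let $m\ne1$. Put $L=V(y_1,\dots,y_e)$ and $X=V(I+(m))$. Then $V(I)=X\cup L$ and $X\cap L=V(m)\cap L$.

(1) Let $r=\max\{\ara I,e+1\}$, and choose $q\in S^r$ with $V(q)=V(I)$. By Theorem~\ref{thm.removable}, $q$ is removable over $A=S[1/m]$. After raising all entries to a power $P$, we may assume that there is a row
\[H=q+\sum_{j\ge1}h_js^j,\qquad h_j\in A^r,\]
with $V(H)\subseteq V(s)$. For large $N$, the row $q'=H(m^N)$ lies in $S^r$ and is congruent to $q$ modulo $m$. It has no zeros in $D(m)$, and its zero set in $V(m)$ is $X$. Hence $V(q')=X$.

(2) Let $r=\max\{\ara(I+(m)),e+1,3\}$, and choose $q\in S^r$ with $V(q)=X$. Apply Corollary~\ref{cor.small} over $S/(y_1,\dots,y_e)$, lift the moves, and raise all entries to a power $P$. We may then assume that $q_2,\dots,q_r\in(y_1,\dots,y_e)$.

Let $w=(y_1,\dots,y_e,0,\dots,0)$, viewed as a column of length $r-1$. There is a square matrix $T$ with entries in $(y_1,\dots,y_e)$ such that $Tw$ has entries $q_2^2,\dots,q_r^2$. Put $T'=T+q_1\mathrm{Id}$, and consider the $r$ equations
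\[T'w=0,\qquad q_1(\det T'-q_1^{r-1})=0.\]
They hold on $X$ and on $L$. A solution with $q_1=0$ satisfies $Tw=0$, so it lies in $X$. At a solution with $q_1\ne0$ the matrix $T'$ is invertible, so $w=0$ and the solution lies in $L$. Thus the equations define $V(I)$.
\end{proof}


\section{Linear Quotients and Shellability}\label{sec.quotients}

In this section we iterate each of the two inequalities.

\begin{definition}
An \emph{$r$-chain} for an ideal $I$ is a sequence $m_1,\dots,m_h$ of squarefree monomials generating $I$ such that each ideal $(m_1,\dots,m_{j-1}):m_j$ is generated by fewer than $r$ variables. The $m_j$ need not be minimal generators. The empty sequence is an $r$-chain for the zero ideal for every $r\ge0$.
\end{definition}

Since the monomials are squarefree, the variables in the $j$th colon ideal do not divide $m_j$. Theorem~\ref{thm.main}(1) and induction on $h$ give the following.

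\begin{corollary}\label{cor.chain}
If $I$ has an $r$-chain, then $\ara I\le r$.
\end{corollary}

\begin{theorem}\label{thm.lq}
Let $I\subsetneq S$ be a nonzero squarefree monomial ideal with linear quotients. Then
\[\ara I=\pd(S/I).\]
\end{theorem}

\begin{proof}
Let $m_1,\dots,m_h$ be an order of linear quotients, and let $e_j$ be the number of variables that generate $(m_1,\dots,m_{j-1}):m_j$. Then $\pd(S/I)=1+\max_je_j$; see \cite{HT}, and see \cite{ShV} for orders in which the degrees may decrease. Corollary~\ref{cor.chain} gives $\ara I\le\pd(S/I)$, and \eqref{eq.lyu} gives the reverse inequality.
\end{proof}

\begin{remark}
Linear quotients cannot be replaced by a linear resolution in Theorem~\ref{thm.lq}. For $p\ne2$, the Stanley--Reisner ideal $I$ of the six-vertex real projective plane has a linear resolution and $\pd(S/I)=3$, whereas $\ara I=4$ by \cite{Yan}.
\end{remark}

Chains with nonminimal generators have a topological meaning. Write $x_F=\prod_{i\in F}x_i$ for $F\subseteq[n]$. If $K$ is a simplicial complex on $[n]$, then the Stanley--Reisner ideal of its Alexander dual is $I_{K^\vee}=(x_{[n]\setminus\tau}\mid\tau\in K)$. Suppose that a face $\sigma$ with at most $d$ vertices lies in a unique facet of $K$. Deleting all faces that contain $\sigma$ is called an \emph{elementary $d$-collapse}. Following Wegner \cite{We}, $K$ is \emph{$d$-collapsible} if such steps can delete all of its faces.

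\begin{theorem}\label{thm.collapse}
If $K$ is $d$-collapsible, then $\ara I_{K^\vee}\le d+1$.
\end{theorem}

\begin{proof}
Let $K_1$ be obtained from $K$ by the elementary collapse at $\sigma$, let $\tau$ be the facet containing $\sigma$, and put $m=x_{[n]\setminus\tau}$. Then $I_{K^\vee}=I_{K_1^\vee}+(m)$. For $F\subseteq\tau$, the monomial $x_Fm$ lies in $I_{K_1^\vee}$ exactly when $\tau\setminus F\in K_1$, that is, when $F$ meets $\sigma$. Hence $I_{K_1^\vee}:m=(x_i\mid i\in\sigma)$. A collapsing sequence, read backwards, therefore gives a $(d+1)$-chain.
\end{proof}

\begin{example}
Let $C_1,\dots,C_n$ be convex subsets of $\mathbb R^d$. Their nerve is $d$-collapsible by \cite{We}. Consequently, the ideal generated by the monomials $\prod_{i:\,v\notin C_i}x_i$, for $v\in\mathbb R^d$, has arithmetical rank at most $d+1$, however large $n$ is.
\end{example}

For the second inequality, recall from \cite{BW} that a complex $\Delta$, not necessarily pure, is \emph{shellable} if its facets can be ordered $F_1,\dots,F_h$ so that, for each $j\ge2$, the subsets of $F_j$ lying in no earlier facet have a unique minimal element $R_j$. We write $\bight I$ for the largest height of a minimal prime of $I$. It is at most $\pd(S/I)$.

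\begin{theorem}\label{thm.shell}
For every shellable simplicial complex $\Delta$ on $[n]$,
\[\pd(S/I_\Delta)\le\ara I_\Delta\le\pd(S/I_\Delta)+1.\]
\end{theorem}

\begin{proof}
Let $c=\bight I_\Delta=\max_j(n-|F_j|)$. If $c\le1$, then $I_\Delta$ is principal and the claim is clear. Let $c\ge2$, and let $I_j$ be the Stanley--Reisner ideal of the complex generated by $F_1,\dots,F_j$. The ideal $I_1$ is generated by at most $c$ variables. For $j\ge2$,
\[I_j+(x_{R_j})=I_{j-1},\qquad I_j:x_{R_j}=(x_i\mid i\notin F_j).\]
By Theorem~\ref{thm.main}(2) and induction, $\ara I_j\le c+1$ for all $j$. This gives the upper bound, and the lower bound is \eqref{eq.lyu}.
\end{proof}

\begin{remark}
We do not know whether the upper value in Theorem~\ref{thm.shell} ever occurs, or whether Theorem~\ref{thm.lq} holds in characteristic zero.
\end{remark}


\section{Specialization to Path Ideals}\label{sec.path}

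We finish by applying Corollary~\ref{cor.chain} to ideals that need not have linear quotients. Let $\Gamma$ be a rooted tree whose vertices are the variables of $S$, with edges directed away from the root. The \emph{path ideal} $I_t(\Gamma)$ is generated by the products of $t$ consecutive vertices along a directed path.

\begin{lemma}\label{lem.split}
Let $S=S'[x]$, let $I\subseteq S$ be a squarefree monomial ideal, and let $r\ge1$. If $(I:x)\cap S'$ has an $r$-chain and $I\cap S'$ has an $(r-1)$-chain, then $I$ has an $r$-chain.
\end{lemma}

\begin{proof}
Multiply the members of the first chain by $x$, and then list the members of the second. The resulting sequence generates $I$. The colon ideals in its first part are unchanged. Since $I\cap S'\subseteq I:x$, each colon ideal in its second part acquires exactly one new generator, namely $x$.
\end{proof}

\begin{corollary}\label{cor.path}
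For every rooted tree $\Gamma$ and every $t\ge1$,
\[\ara I_t(\Gamma)=\pd(S/I_t(\Gamma))=\bight I_t(\Gamma).\]
\end{corollary}

\begin{proof}
Call a proper squarefree monomial ideal \emph{nested} if its minimal generators can be ordered $m_1,\dots,m_h$ so that, for each $j$, the monomials $\gcd(m_i,m_j)$ with $i<j$ are totally ordered by divisibility. Order the generators of $I_t(\Gamma)$ by increasing distance of their last vertex from the root. Each path then meets every earlier path in an initial segment of itself, so $I_t(\Gamma)$ is nested. By Corollary~\ref{cor.chain} and \eqref{eq.lyu}, it suffices to show that a nested ideal $I$ has an $r$-chain with $r=\bight I$.

We use induction on $h$, the case $h=0$ being clear. Write $m_h=y_1\cdots y_a$ so that each $\gcd(m_i,m_h)$ with $i<h$ has the form $y_1\cdots y_c$. For $1\le b\le a+1$, let $I_b$ be obtained from $I$ by setting $y_1,\dots,y_{b-1}$ equal to $1$. For $b\le a$, setting $y_b=0$ in $I_b$ gives
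\[J_b=\big(m_i/\gcd(m_i,m_h)\ \big|\ y_b\nmid m_i\big).\]
The ideal $J_b$ is nested, has fewer than $h$ generators, and involves none of $y_1,\dots,y_a$. If $\fq$ is a minimal prime of $J_b$, then $\fq+(y_b)$ is a minimal prime of $I$. Thus $\bight J_b\le r-1$, and $J_b$ has an $(r-1)$-chain by induction. The unit ideal $I_{a+1}$ has the $r$-chain consisting of the monomial $1$. Applying Lemma~\ref{lem.split} for $b=a,a-1,\dots,1$ gives an $r$-chain for $I_1=I$.
\end{proof}


\end{document}
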